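\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The universal mixed Hodge-Tate structure\\ and the Goncharov-Zhu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Goncharov and Zhu identified the Tannakian Hopf algebra $\cH_\bullet$ of mixed $\Q$-Hodge-Tate structures with
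\[
\cA_\bullet=\Q\oplus\bigoplus_{n\geq 1}\C^*_\Q\otimes_\Q\C^{\otimes n-1},
\]
equipped with deconcatenation and a quasi-shuffle product.

We give a short proof. The direct limit $U$ of the spaces $\C^{\otimes n}$ under the maps $w\mapsto 2\pi i\otimes w$ carries a tautological Hodge-Tate structure, and $\gr^WU=\cA_\bullet$. Every linear form on $\gr^W_0M$ comes from a unique morphism $M\to U$. This yields the isomorphism, its inverse and the product. No Ext groups, changes of splitting, or shuffle identities are needed.

The same argument describes the Hopf algebra of variations of Hodge-Tate structures.
\end{abstract}

\section{Introduction and main constructions}

\subsection{Summary}

Unadorned tensor products are over $\Q$. Put $t:=2\pi i$ and
\begin{equation}\label{TA}
T_n:=\C^{\otimes n},\qquad \cA_0:=T_0=\Q,\qquad \cA_n:=T_n/(t\otimes T_{n-1})\quad (n\geq 1).
\end{equation}
Let $\pr:T_n\to\cA_n$ be the projection. Exponentiating the first factor identifies $\cA_n$ with $\C^*_\Q\otimes\C^{\otimes n-1}$, where $\C^*_\Q=\C^*\otimes_\Z\Q$. The main theorem of Goncharov and Zhu \cite{GZ} says that $\cA_\bullet$ is canonically the Hopf algebra of the category of mixed $\Q$-Hodge-Tate structures. We deduce it from two constructions.

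\paragraph{The operators $\partial_n$.}
For a mixed Hodge-Tate structure $M$ write $M_n:=W_{2n}M$ and $\gr_nM:=M_n/M_{n-1}$. The space $I^n:=F^n\cap(\C\otimes M_n)$ is a complement to $\C\otimes M_{n-1}$ in $\C\otimes M_n$. Projecting along $I^n$ and multiplying by $t$ gives a $\Q$-linear map
\[
\partial_n:M_n\lra\C\otimes M_{n-1}.
\]
These maps determine the Hodge filtration. The only constraint on them is that $\partial_nx=t\otimes x$ for $x\in M_{n-1}$.

\paragraph{The universal structure $U$.}
Take $U_n:=T_n$, embed $U_{n-1}$ in $U_n$ by $w\mapsto t\otimes w$, and let $\partial_n:T_n\to\C\otimes T_{n-1}$ be the identity map. The constraint holds by construction. So $U=\bigcup U_n$ is an infinite dimensional Hodge-Tate structure. It satisfies
\[
\gr_nU=\cA_n,\qquad \Hom(M,U)=(\gr_0M)^*.
\]
Thus every framed structure is equivalent to a framed piece of $U$, and such pieces are classified by $\cA_\bullet$. The product comes from the unique morphism $U\otimes U\to U$ which is the identity in weight zero.

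\subsection{The Goncharov-Zhu theorem}\label{S1.2}

\paragraph{The Hopf algebra $\cH_\bullet$.}
We trivialize the line $\Q(n)$ by $t^n$. An {\it $n$-framed structure} $(f,H,v)$, $n\geq 0$, consists of a mixed $\Q$-Hodge-Tate structure $H$, a vector $v\in\gr_0H$ and a linear form $f$ on $\gr_{-n}H$. Morphisms compatible with $v$ and $f$ generate an equivalence relation, and $\cH_n$ is the set of classes.\footnote{We allow $v$ and $f$ to vanish, while \cite{GZ} does not. The classes are the same. Indeed, add to $H$ the summand $\Q(0)\oplus\Q(n)$, with the standard vector in $\Q(0)$ and the standard form on $\Q(n)$. This makes all frames in a chain of equivalences non-zero. It preserves the class in either convention, because of the maps $H\to H\oplus\Q(n)\leftarrow H\oplus\Q(0)\oplus\Q(n)$.}
Scalars act on $f$. The sum and the product are given by the direct sum and the tensor product of framed structures. Choose bases $\{v_q^\alpha\}$ of the spaces $\gr_{-q}H$, with dual bases $\{f^q_\alpha\}$. The coproduct is
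\begin{equation}\label{copH}
\Delta(f,H,v):=\sum_{q=0}^n\sum_\alpha\,(f,H(-q),v_q^\alpha)\otimes(f^q_\alpha,H,v).
\end{equation}
This is the usual presentation by matrix coefficients of the Hopf algebra of functions on the unipotent radical of the Tannakian Galois group, see \cite{BGSV}, \cite[Section 4]{G96}. As in \cite{GZ}, we take it as the definition of $\cH_\bullet$.

\paragraph{The operations on $\cA_\bullet$.}
The coproduct on $\cA_\bullet$ is deconcatenation. It is coassociative and counital, and its components are
\[
\Delta_{p,q}\bigl(\pr(w\otimes w')\bigr):=\pr(w)\otimes\pr(w'),\qquad w\in T_p,\ w'\in T_q .
\]
Define products $*:T_p\otimes T_q\to T_{p+q}$ by requiring that $1\in T_0$ is a unit, and that for $x=a\otimes x'$ and $y=b\otimes y'$, with $a,b\in\C$,
\begin{equation}\label{prod}
x*y=a\otimes(x'*y)+b\otimes(x*y')-\frac{ab}{t}\otimes t\otimes(x'*y').
\end{equation}

\paragraph{The map $\Phi$.}
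The decomposition $\C\otimes H=\bigoplus I^n$ gives an isomorphism $S:\C\otimes H\to\C\otimes\gr H$. Choose a rational splitting $s:\gr H\to H$ of the weight filtration. Then $g:=S\circ s$ is the period operator. Linear forms on a component of $\gr H$ are extended by zero to the other components. Set $\Phi(f,H,v;s):=f(v)$ if $n=0$, and otherwise
\begin{equation}\label{Phi}
\Phi(f,H,v;s):=-\sum_{q=0}^{n-1}\sum_\alpha\ t\,f(gv_q^\alpha)\otimes t^{\otimes(n-q-1)}\otimes\Phi(f^q_\alpha,H,v;s)\ \in\ T_n.
\end{equation}
The number $t\,f(gv_q^\alpha)$ is the one denoted by $[f\mid H,s\mid v_q^\alpha]$ in \cite{GZ}.

\begin{theorem}[{\cite[Theorems 1.4, 1.5 and 1.8]{GZ}}]\label{MAIN}
The product $*$ descends to $\cA_\bullet$. Together with $\Delta$, it makes $\cA_\bullet$ a connected commutative graded Hopf algebra.

The element $\pr\Phi(f,H,v;s)$ depends only on the class of $(f,H,v)$. The resulting map $\cP:\cH_\bullet\to\cA_\bullet$ is an isomorphism of graded Hopf algebras.
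\end{theorem}

\paragraph{Example: the dilogarithm.}
In our approach $\cP$ is computed by iterating $\partial$ on the dual structure $M=H^\vee$. For the dilogarithm, $M$ has a basis $x_k\in M_k$, $k=0,1,2$, with
\[
\partial_2x_2=-\log z\otimes x_1+\frac{{\rm Li}_2(z)}{t}\otimes x_0,\qquad
\partial_1x_1=-\log(1-z)\otimes x_0,\qquad \partial_1x_0=t\otimes x_0.
\]
The coefficient of $x_0$ in $(\Id\otimes\partial_1)\partial_2x_2$ projects to
\[
z\otimes\log(1-z)+\exp\Bigl(\frac{{\rm Li}_2(z)}{2\pi i}\Bigr)\otimes 2\pi i\ \in\ \C^*_\Q\otimes\C.
\]
Up to conventions, this is Bloch's version of the dilogarithm \cite{Bl}.

\paragraph{Earlier work.}
The space $\cA_\bullet$ and formulas (\ref{prod}) and (\ref{Phi}) are due to Goncharov and Zhu. They grew out of Goncharov's big period map \cite{G96}, \cite{G15}. The only earlier proof of Theorem \ref{MAIN} known to us is the one in \cite[Sections 2.1 and 3]{GZ}. It has four main steps.
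\begin{enumerate}
\item The Hopf algebra axioms for $\cA_\bullet$ are checked by quasi-shuffle combinatorics.
\item The effect on $\Phi$ of changing the splitting, or the framed structure, is computed.
\item Bijectivity is obtained by comparing cobar complexes. This uses the groups ${\rm Ext}^1(\Q(0),\Q(n))$ and Beilinson's theorem that the higher Ext groups vanish.
\item Multiplicativity of $\Phi$ is proved by a double induction.
\end{enumerate}
Below, each step is replaced by a direct application of one universal property, Proposition \ref{UP}. Goncharov and Zhu also describe $\cP^{-1}$ by bidiagonal period matrices, once bijectivity is known. One may think of $U$ as assembling such structures into a single object.

Several ingredients are classical. The spaces $I^n$ are the Tate case of Deligne's bigrading \cite{De}. Comparing a rational lift with a lift in the Hodge filtration is Carlson's method for classifying extensions \cite{C}. Tannakian theory shows that some ind-object represents $M\mapsto(\gr_0M)^*$, and the related presentation of $\cH_\bullet$ as a ring of effective periods modulo $2\pi i$ is familiar, see \cite{Br}, \cite{Du}. Deriving a quasi-shuffle product from a universal property of tensor powers is an idea of Newman and Radford \cite{NR}. What we add is the explicit model $U$, obtained from the operators $\partial_n$. The proofs use none of the results just mentioned.

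\paragraph{The structure of the paper.}
Section \ref{S2} constructs $U$ and its product. Section \ref{S3} proves Theorem \ref{MAIN}. Section \ref{S4}, which is not needed for that proof, treats variations. The dg and $p$-adic constructions of \cite{GZ} are not discussed.

\section{The universal Hodge-Tate structure $U$}\label{S2}

\subsection{Hodge-Tate structures via the operators $\partial_n$}

We need to allow infinite dimension, so we use the following form of the definition.

\begin{definition}\label{DEF}
A {\rm structure} is a $\Q$-vector space $M$ with an increasing exhaustive filtration $(M_n)_{n\in\Z}$, zero for $n\ll 0$, and $\C$-submodules $I^n\subset\C\otimes M$ such that
\begin{equation}\label{dec}
\C\otimes M_n=I^n\oplus(\C\otimes M_{n-1}).
\end{equation}
A {\rm morphism} is a $\Q$-linear map preserving all $M_n$ and all $I^n$.
\end{definition}

Finite dimensional structures are the same as mixed Hodge-Tate structures. Indeed, the Hodge-Tate condition says that $F^k$ induces the whole of $\C\otimes\gr_nM$ for $k\leq n$, and zero for $k>n$. So $I^n:=F^n\cap(\C\otimes M_n)$ maps onto $\C\otimes\gr_nM$, and $F^n\cap(\C\otimes M_{n-1})=0$. This gives (\ref{dec}) and $F^n=\bigoplus_{k\geq n}I^k$. Conversely, given the $I^n$, the last formula defines the Hodge filtration.

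Tensor products are formed as usual:
\[
(M\otimes M')_n=\sum_{p+q=n}M_p\otimes M'_q,\qquad I^n(M\otimes M')=\bigoplus_{p+q=n}I^p(M)\otimes_\C I^q(M').
\]
To avoid confusion with concatenation, we write $x\boxtimes y$ for the tensor product of vectors of $M$ and $M'$, and extend $\boxtimes$ to the complexifications $\C$-bilinearly. The Tate twist only shifts the indices: $M(q)_n=M_{n+q}$ and $I^n(M(q))=I^{n+q}(M)$.

Define $\partial_n:M_n\to\C\otimes M_{n-1}$ by the condition
\begin{equation}\label{defd}
x-t^{-1}\partial_nx\in I^n.
\end{equation}

\begin{lemma}\label{L}
i) A choice of the spaces $I^n$ in Definition \ref{DEF} is equivalent to a choice of $\Q$-linear maps $\partial_n:M_n\to\C\otimes M_{n-1}$ such that
\begin{equation}\label{ax}
\partial_nx=t\otimes x\qquad\text{for }x\in M_{n-1}.
\end{equation}
A filtered linear map is a morphism if and only if it commutes with all $\partial_n$.

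ii) For $x\in M_p$ and $y\in M'_q$ one has
\[
\partial_{p+q}(x\boxtimes y)=\partial_px\boxtimes y+x\boxtimes\partial_qy-t^{-1}\,\partial_px\boxtimes\partial_qy.
\]
\end{lemma}

\begin{proof}
i) Complements $I^n$ correspond, by taking kernels, to $\C$-linear projectors of $\C\otimes M_n$ onto $\C\otimes M_{n-1}$. Condition (\ref{ax}) says exactly that the $\C$-linear extension of $t^{-1}\partial_n$ is such a projector. A filtered map preserves the images of the projectors. So it commutes with them if and only if it preserves their kernels.

ii) The vector $(x-t^{-1}\partial_px)\boxtimes(y-t^{-1}\partial_qy)$ lies in $I^{p+q}$. In its expansion every term except $x\boxtimes y$ lies in $\C\otimes(M\otimes M')_{p+q-1}$. Now compare with (\ref{defd}).
\end{proof}

We denote by $\partial^k:M_n\to T_k\otimes M_{n-k}$ the composition of the first $k$ arrows in
\[
M_n\xrightarrow{\ \partial_n\ }\C\otimes M_{n-1}\xrightarrow{\ \Id\otimes\partial_{n-1}\ }\C\otimes\C\otimes M_{n-2}\lra\cdots
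\]

\subsection{The structure $U$ and its universal property}

Let $U$ be the direct limit of the injections $T_{n-1}\to T_n$, $w\mapsto t\otimes w$. Filter it by $U_n:=T_n$ for $n\geq0$ and $U_n:=0$ for $n<0$. For $n\geq 1$ let $\partial_n$ be the identity map $T_n\to\C\otimes T_{n-1}$, and for $n\leq0$ let $\partial_n:=0$. Condition (\ref{ax}) is then the definition of the inclusion $U_{n-1}\subset U_n$. So $U$ is a structure, and by (\ref{TA})
\[
\gr_nU=\cA_n\qquad(n\geq0).
\]

\begin{proposition}\label{UP}
For any structure $M$ and any linear form $v:\gr_0M\to\Q$ there is a unique morphism $\varphi^v:M\to U$ with $\gr_0\varphi^v=v$. Regarding $v$ as a form on $M_0$, its restriction to $M_n$, $n\geq 0$, is
\begin{equation}\label{iter}
\varphi^v_n=(\Id\otimes v)\circ\partial^n:\ M_n\lra T_n.
\end{equation}
\end{proposition}

\begin{proof}
A filtered linear map $M\to U$ is a sequence of linear maps $\varphi_n:M_n\to T_n$, $n\geq0$, such that
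\begin{equation}\label{glue}
\varphi_0(M_{-1})=0,\qquad \varphi_n(x)=t\otimes\varphi_{n-1}(x)\quad\text{for }x\in M_{n-1},\ n\geq1.
\end{equation}
It commutes with $\partial_n$ for $n\leq 0$, since then $U_{n-1}=0$. So by Lemma \ref{L} it is a morphism inducing $v$ if and only if
\begin{equation}\label{rec}
\varphi_0=v,\qquad \varphi_n=(\Id\otimes\varphi_{n-1})\circ\partial_n\quad\text{for }n\geq1.
\end{equation}
The only solution of (\ref{rec}) is (\ref{iter}). It satisfies (\ref{glue}) because of (\ref{ax}).
\end{proof}

\subsection{The product on $U$}

Since $\gr_0(U\otimes U)=\Q$, there is a unique morphism $\mu:U\otimes U\to U$ with $\mu(1\boxtimes1)=1$, where $1\in T_0$.

\begin{corollary}\label{PROD}
The product $\mu$ is commutative and associative, with unit $1$. Its restriction $U_p\otimes U_q\to U_{p+q}$ is the product $*$. Hence $*$ descends to the commutative associative product $\gr\mu$ on $\cA_\bullet=\gr U$.
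\end{corollary}

\begin{proof}
Each of the three axioms asserts the equality of two morphisms to $U$ which agree on $\gr_0$. So they hold by Proposition \ref{UP}.

Let $x=a\otimes x'\in T_p$ and $y=b\otimes y'\in T_q$, and put $n=p+q$. Then $\partial_px=a\otimes x'$ and $\partial_qy=b\otimes y'$. By (\ref{rec}) and Lemma \ref{L} ii),
\[
\mu_n(x\boxtimes y)=a\otimes\mu_{n-1}(x'\boxtimes y)+b\otimes\mu_{n-1}(x\boxtimes y')-\frac{ab}{t}\otimes\mu_{n-1}(x'\boxtimes y').
\]
By (\ref{glue}), $\mu_{n-1}(x'\boxtimes y')=t\otimes\mu_{n-2}(x'\boxtimes y')$. This is the recursion (\ref{prod}).
\end{proof}

\section{The period isomorphism $\cP:\cH_\bullet\to\cA_\bullet$}\label{S3}

Given an $n$-framed structure $(f,H,v)$, put $M:=H^\vee$. Then $f$ is a vector in $\gr_nM$, and $v$ is a linear form on $\gr_0M$. We write $\langle f,M,v\rangle$ for $(f,H,v)$. In this notation the equivalence relation is generated by
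\begin{equation}\label{eq}
\langle f,M,v'\circ\gr_0\psi\rangle\sim\langle\gr_n\psi(f),M',v'\rangle
\end{equation}
for morphisms $\psi:M\to M'$ of finite dimensional structures. We define
\[
\cP\langle f,M,v\rangle:=\gr_n\varphi^v(f)\ \in\ \gr_nU=\cA_n.
\]
This involves no choices. We check in Section \ref{S3.3} that it equals $\pr\Phi$.

\subsection{The map $\cP$ is bijective}\label{S3.1}

By the uniqueness in Proposition \ref{UP}, the morphism $M\to U$ attached to $v'\circ\gr_0\psi$ is $\varphi^{v'}\circ\psi$. So $\cP$ respects (\ref{eq}). Likewise the morphism $M\oplus M'\to U$ attached to $v+v'$ is $\varphi^v+\varphi^{v'}$. So $\cP$ respects sums, and it clearly respects scalars.

Let $E\subset\C$ be a finite dimensional $\Q$-subspace containing $t$, let $N\geq0$, and put
\begin{equation}\label{V}
V:=E^{\otimes N}\subset U_N.
\end{equation}
The induced filtration is $V_k=E^{\otimes k}$ for $0\leq k\leq N$, and $V_k=V$ for $k>N$. Hence $\partial_kV_k\subset\C\otimes V_{k-1}$ for all $k$, and $V$ is a finite dimensional substructure of $U$. Any finite dimensional subspace of $U$ lies in such a $V$. Let $\varepsilon$ be the identity form on $\gr_0V=\Q$.

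Given $u\in\cA_n$, choose $V$ with $u\in\gr_nV\subset\gr_nU$, and put
\[
\eta(u):=\langle u,V,\varepsilon\rangle\in\cH_n.
\]
Any two choices of $V$ lie in a third, so by (\ref{eq}) the class does not depend on $V$.

\begin{proposition}
The maps $\cP$ and $\eta$ are mutually inverse.
\end{proposition}

\begin{proof}
By uniqueness, $\varphi^\varepsilon$ is the inclusion $V\subset U$. So $\cP\eta(u)=u$. Conversely, given $\langle f,M,v\rangle$, choose $V$ containing $\varphi^v(M)$. Relation (\ref{eq}) for $\varphi^v:M\to V$ reads
\[
\langle f,M,v\rangle\sim\langle\gr_n\varphi^v(f),V,\varepsilon\rangle=\eta\,\cP\langle f,M,v\rangle.\qedhere
\]
\end{proof}

\subsection{The map $\cP$ respects the product and the coproduct}\label{S3.2}

\paragraph{The product.}
The morphism $\mu\circ(\varphi^v\otimes\varphi^{v'}):M\otimes M'\to U$ induces the form $v\otimes v'$ on $\gr_0(M\otimes M')$. Indeed, it kills $\gr_kM\otimes\gr_{-k}M'$ for $k\neq0$, since $U$ has no negative weights. By uniqueness,
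\[
\varphi^{v\otimes v'}=\mu\circ(\varphi^v\otimes\varphi^{v'}).
\]
Passing to $\gr$ and evaluating on $f\boxtimes f'$ shows that $\cP$ is multiplicative.

\paragraph{The coproduct.}
Let $n=p+q$ with $p,q\geq0$. Lift $f$ to $x\in M_n$ and write
\[
\partial^px=\sum_jw_j\otimes y_j\ \in\ T_p\otimes M_q.
\]
By (\ref{iter}), $\varphi^v_n(x)=\sum_jw_j\otimes\varphi^v_q(y_j)$. The class of $y_j$ in $\gr_qM$ is $\sum_\alpha v_q^\alpha(y_j)f^q_\alpha$. Therefore
\[
\Delta_{p,q}\,\cP\langle f,M,v\rangle=\sum_\alpha\pr\Bigl(\sum_jv_q^\alpha(y_j)\,w_j\Bigr)\otimes\cP\langle f^q_\alpha,M,v\rangle.
\]
By (\ref{iter}) for the structure $M(q)=H(-q)^\vee$, the first factor is $\cP\langle f,M(q),v_q^\alpha\rangle$. So $\cP$ takes the coproduct (\ref{copH}) to deconcatenation.

\paragraph{The Hopf axiom.}
All the operations on $\cA_\bullet$ can now be computed on framed structures. Every class in $\cA_n$ is represented by a structure $M=E^{\otimes n}$, for which $\gr M$ lies in degrees $[0,n]$. Given two such structures, compute (\ref{copH}) for $M\otimes M'$ in the product basis of $\gr M\otimes\gr M'$. Term by term, the result is the product of the two coproducts. So $\cA_\bullet$ is a connected graded bialgebra, and hence a Hopf algebra. The map $\cP$ is thus an isomorphism of graded Hopf algebras.

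\subsection{The map $\cP$ is given by the Goncharov-Zhu formula}\label{S3.3}

Let $s$, $S$ and $g$ be as in Section \ref{S1.2}. An element $f\in\gr_nM$ has the two lifts
\[
\tilde f:=f\circ s^{-1}\in M_n,\qquad f\circ S=f\circ g\circ s^{-1}\in I^n(M).
\]
By (\ref{defd}), their difference is $t^{-1}\partial_n\tilde f$. Since $g-\Id$ strictly lowers the weights,
\[
\partial_n\tilde f=t\,f\circ(\Id-g)\circ s^{-1}=-\sum_{q<n}\sum_\alpha t\,f(gv_q^\alpha)\otimes\tilde f^q_\alpha.
\]
For $n\geq1$ apply $\Id\otimes\varphi^v_{n-1}$. The terms with $q<0$ vanish, and (\ref{rec}) and (\ref{glue}) give
\[
\varphi^v_n(\tilde f)=-\sum_{q=0}^{n-1}\sum_\alpha t\,f(gv_q^\alpha)\otimes t^{\otimes(n-q-1)}\otimes\varphi^v_q(\tilde f^q_\alpha).
\]
For $n=0$ we have $\varphi^v_0(\tilde f)=f(v)$. This is the recursion (\ref{Phi}). Hence $\Phi(f,H,v;s)=\varphi_n^v(\tilde f)$, and $\pr\Phi=\cP$. This completes the proof of Theorem \ref{MAIN}. \qed

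\section{The Hopf algebra of variations of Hodge-Tate structures}\label{S4}

Let $X$ be a complex manifold. Let $\cO$ and $\Omega^1$ be the germs of holomorphic functions and $1$-forms at a point $z\in X$. Our arguments about structures used only that $\C$ is a non-zero commutative $\Q$-algebra in which $t$ is invertible. So we may replace $\C$ by $\cO$ in (\ref{TA}), in Definition \ref{DEF}, and in all that follows it. We do so in this section.

A finite dimensional structure is now a germ of a holomorphic family of mixed Hodge-Tate structures, with $F^n=\bigoplus_{k\geq n}I^k$. It is a {\it variation} if Griffiths transversality holds: $dF^n\subset\Omega^1\otimes_\cO F^{n-1}$ for all $n$. Classes of framed germs of variations form the stalk $\cH_\bullet(X)_z$ of the sheaf of Hopf algebras considered in \cite[Section 4]{GZ}.

Define $D:\cO\otimes\cO\to\Omega^1$ by $D(a\otimes b):=b\,da$. For $1\leq j<n$ let $D_j$ be the map $D$ applied to the factors $j,j+1$ of $T_n=\cO^{\otimes n}$. Since $dt=0$, the maps $D_j$ make sense on $\cA_n=(\cO/t\Q)\otimes\cO^{\otimes n-1}$ too. Denote their joint kernels by
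\[
K_n\subset T_n,\qquad\cZ_n\subset\cA_n.
\]
In \cite{GZ} the space $\cZ_\bullet$ is denoted by $H^0_{\mathcal D}(\cA_\bullet(\Omega))$.

\begin{lemma}\label{GT}
A finite dimensional structure $M$ is a variation if and only if the map $(D\otimes\Id)\circ\partial^2:M_n\to\Omega^1\otimes M_{n-2}$ is zero for every $n$.
\end{lemma}

\begin{proof}
The vectors $x-t^{-1}\partial_nx$, $x\in M_n$, generate $I^n$ over $\cO$. By the Leibniz rule, transversality therefore means that $(d\otimes\Id)\partial_nx\in\Omega^1\otimes_\cO F^{n-1}$ for all $n$ and all $x\in M_n$. This element lies in $\Omega^1\otimes M_{n-1}$. So the condition is that its projection to $\Omega^1\otimes M_{n-2}$ along $\Omega^1\otimes_\cO I^{n-1}$ vanishes. That projection equals $t^{-1}(D\otimes\Id)\partial^2x$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{GZ}}]
For every $z\in X$, the map $\cP$ identifies $\cH_\bullet(X)_z$ with $\cZ_\bullet$ as a graded Hopf algebra.
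\end{theorem}

\begin{proof}
We have $K_n\subset\cO\otimes K_{n-1}$. Since $dt=0$, we also have $t\otimes w\in K_n$ if and only if $w\in K_{n-1}$. So $K:=\bigcup K_n$ is a substructure of $U$, with $K\cap U_n=K_n$. By Lemma \ref{GT}, its intersections with the spaces (\ref{V}) are variations. By the same lemma and (\ref{iter}), $\varphi^v(M)\subset K$ for every variation $M$.

Thus Section \ref{S3.1}, with $V\cap K$ in place of $V$, shows that $\cP$ maps $\cH_n(X)_z$ bijectively onto $\gr_nK=\pr(K_n)$. By Section \ref{S3.2} it respects the product and the coproduct.

It remains to see that the inclusion $\pr(K_n)\subset\cZ_n$ is an equality for $n\geq 1$. Choose a $\Q$-linear section $\sigma$ of $\cO\to\cO/t\Q$. For $u\in\cZ_n$, the lift $(\sigma\otimes\Id)u\in T_n$ is killed by $D_1$, since $D_1$ factors through $\pr$. It is killed by $D_j$ for $j\geq2$, since these maps commute with $\sigma\otimes\Id$. So it lies in $K_n$.
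\end{proof}

\end{document}
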